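\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Approximating large families of macroscopic observables\\ with commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Von Neumann's description of macroscopic states assumes that the macroscopic observables of a large quantum system can be replaced by commuting ones. Ogata justified this for any fixed finite list of observables of a spin system. We determine how long the list can be. Any family of one-body observables, finite or infinite, is within a constant times its Gaussian width of a commuting family, in operator norm. For $m$ observables of $N$ spins the error is $O(\sqrt{N\log m})$, which is optimal for $N^3\le m\le 2^N$. Any $e^{o(N)}$ few-body observables are within $o(N)$ of commuting ones, and this threshold is sharp. For spin densities smeared with a class of test functions we obtain a necessary and sufficient condition.
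\end{abstract}

\section{Introduction}

A system of $N$ spins with $d\ge2$ levels has the Hilbert space $\cH=({\mathbb C}^d)^{\otimes N}$. We write $b^{(j)}$ for the copy of $b\in M_d({\mathbb C})$ at the site $j$, $\Tr$ for the trace and $\tau$ for the normalized trace. For a set $\cS$ of self-adjoint operators on $\cH$, put
\[
\Delta(\cS):=\inf\ \sup_{K\in\cS}\|K-Z_K\|,
\]
where the infimum is over all families $(Z_K)_{K\in\cS}$ of mutually commuting self-adjoint operators on $\cH$. We do not divide observables by $N$, so an error is macroscopically negligible when it is $o(N)$.

Let $\cE$ be the real vector space of sequences $a=(a_1,\dots,a_N)$ of traceless self-adjoint $d\times d$ matrices, with the inner product $\la a,b\ra=\sum_j\Tr a_jb_j$. Each $a\in\cE$ defines a one-body observable
\[
H(a):=\sum_{j=1}^N a_j^{(j)}.
\]
The Gaussian width of a bounded subset $\cF$ of a Euclidean space is
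\[
w(\cF):=\E\sup_{a\in\cF}|\la a,g\ra|,
\]
where $g$ is a standard Gaussian vector in that space.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $d$, $N$ and all nonempty bounded $\cF\subset\cE$,
\[
\Delta(\{H(a):a\in\cF\})\le C\,d\,w(\cF).
\]
In particular, if $H_i=\sum_j a_{ij}^{(j)}$, $i=1,\dots,m$, with self-adjoint $a_{ij}$ of norm at most one, then
\[
\Delta(\{H_1,\dots,H_m\})\le C\,d^{3/2}\sqrt{N\log 2m}.
\]
\end{thm}

By a {\it $k$-body observable} we mean a sum $\sum_{X}\Phi(X)$ over sets $X$ of at most $k$ sites, where $\Phi(X)$ is self-adjoint and acts on $X$, and $\sum_{X\ni j}\|\Phi(X)\|\le1$ for each site $j$. No lattice structure or translation invariance is assumed.

\begin{thm}\label{few}
For all $d$, $k$ and $\varepsilon>0$ there is $c>0$ such that any $k$-body observables $K_1,\dots,K_m$ of $N$ spins with $\log 2m\le cN$ satisfy
\[
\Delta(\{K_1,\dots,K_m\})\le\varepsilon N.
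\]
\end{thm}

The third theorem gives the converse statements. For a class of test functions $\cG\subset[-1,1]^N$, let $\cS(\cG)$ be the set of smeared spin densities $\sum_jf_jb^{(j)}$ with $f\in\cG$, $b=b^*$ and $\|b\|\le1$.

\begin{thm}\label{sharp}
\begin{description}
\item[(i)] Let $d=2$. There is $c>0$ such that, for large $N$ and all $N^3\le m\le2^N$, there are one-body observables $H_i=\sum_ja_{ij}^{(j)}$ with $\|a_{ij}\|\le1$ and
\[
\Delta(\{H_1,\dots,H_m\})\ge c\sqrt{N\log m}.
\]
\item[(ii)] Fix $d$, and let $\cG_N\subset[-1,1]^N$ be nonempty. Then $\Delta(\cS(\cG_N))=o(N)$ if and only if $w(\cG_N)=o(N)$.
\end{description}
\end{thm}

Thus every family of $e^{o(N)}$ few-body observables can be made to commute at negligible cost, while for each $c>0$ some families of at most $e^{cN}$ observables cannot. The condition in (ii) is the classical criterion for a uniform law of large numbers. It says that the spin densities can be made to commute exactly when independent classical spins average to zero uniformly over the test functions.

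Here are two examples. All Fourier components of the magnetization, at every wavelength down to the lattice spacing, can be made to commute with error $O(\sqrt{N\log N})$. The magnetizations of all boxes, balls and half-spaces in a lattice of fixed dimension can be made to commute with error $O(\sqrt N)$, because a class of sets of bounded Vapnik--Chervonenkis dimension has width $O(\sqrt N)$ \cite{BLM}. The order $\sqrt N$ is already necessary for two components of the total spin (Appendix \ref{lower}). We do not determine the best rate in Theorem \ref{few} for $k\ge2$, or the best dependence on $d$.

\medskip
The problem goes back to von Neumann \cite{vN}, who defined macroscopic states as joint eigenspaces of commuting substitutes for the macroscopic observables. This framework is still in use; see for instance \cite{IT,YS}. Two almost commuting self-adjoint matrices are always near commuting ones \cite{Lin}, and the estimate of Kachkovskiy and Safarov \cite{KS} gives the error $O(\sqrt N)$ for two macroscopic observables. For three matrices there is no such general theorem \cite{Dav}. Ogata \cite{Oga} proved that $\Delta=o(N)$ for any fixed finite family of translation invariant macroscopic observables. For the total spin with $d=2$, Herrera \cite{Her1,Her2} obtained $O(N^{6/7})$ with an explicit constant, and $O(N^{4/5})$ using \cite{KS}. In all these results the family is fixed before $N$ grows, so the macroscopic states depend on which few observables were selected. We know of no earlier estimate that is uniform in the family.

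The plan of our proof comes from \cite{Oga}, which builds on \cite{EGLP,GL}. The observables become nearly commuting after an auxiliary commuting system is added, and the increase of entropy towards the tracial state leaves room for that system inside $\cH$. The stabilization theorem used there has constants depending on $m$. We replace it by a finite Eilenberg swindle, and we need rank estimates that do not depend on $m$ either. These use the single-spin measurement behind classical shadows \cite{HKP}. Lemma \ref{chain} combines a conditioning argument as in \cite{BH} with the use of Gaussian width in \cite{Eld,Aus}. The random splitting in Lemma \ref{upper} is a form of the symmetrization of empirical processes.

\medskip
Section \ref{ent} defines an entropy function and shows that it bounds ranks from below and from above. Section \ref{tow} proves an absorption principle whose constants do not depend on the number of observables. Section \ref{pr} proves Theorem \ref{main}. Appendix \ref{std} lists the standard results we use, and Appendices \ref{lower} and \ref{gen} prove Theorems \ref{sharp} and \ref{few}.

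\section{The entropy function $\mu_r(x)$}\label{ent}

We first fix a measurement. There are a finite set $Y$ of unit vectors in ${\mathbb C}^d$ and weights $c_y>0$ such that the matrices $M_y:=c_y|y\ra\la y|$ satisfy
\[
\sum_{y\in Y}M_y=1,\qquad \sum_{y\in Y}(d+1)\la y,by\ra M_y=b\quad\text{if }\Tr b=0.
\]
Indeed, these identities hold with $d$ times the uniform probability measure on the sphere in place of the weights, and Carath\'eodory's theorem gives a finite set.

From now on we multiply the inner product of $\cE$ by $(d+1)^2$, and write $|\cdot|$ for the new Euclidean norm. This multiplies widths by $d+1$. The matrices $\xi_y:=(|y\ra\la y|-1/d)/(d+1)$ then satisfy $|\xi_y|\le1$ and $\la b,\xi_y\ra=(d+1)\la y,by\ra$ for traceless self-adjoint $b$. Also $\|b\|\le|b|$.

For $y\in Y^N$ put $M_y:=M_{y_1}\otimes\dots\otimes M_{y_N}$ and $\xi(y):=(\xi_{y_1},\dots,\xi_{y_N})\in\cE$. In a state with density matrix $\rho$, the outcome $y$ has probability $\Tr\rho M_y$. For a real function $f$ on $Y^N$ put $M(f):=\sum_yf(y)M_y$, and write $M(B):=M(1_B)$ for a set $B$. Then
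\[
M(\la a,\xi\ra)=H(a).
\]
Define $v:{\mathbb C}^d\to\ell^2(Y)$ by $(v\psi)(y)=c_y^{1/2}\la y,\psi\ra$. Then $V:=v^{\otimes N}:\cH\to\ell^2(Y^N)$ is an isometry and $M(f)=V^*fV$, where $f$ acts by multiplication. In particular
\begin{equation}\label{kad}
(M(f)-t)^2\le M((f-t)^2),\qquad t\in{\mathbb R}.
\end{equation}

Adding a small ball to the closed symmetric convex hull of $\cF$ changes the width arbitrarily little, and Theorem \ref{main} is homogeneous. So in this section and in Section \ref{pr} we assume that $\cF$ is a symmetric convex body with $w(\cF)=1$ for the new inner product. We have to bound $\Delta$ by an absolute constant. Let $\|\cdot\|_\cF$ be the norm with unit ball $\cF$, and let $\|x\|_*:=\max_{a\in\cF}\la a,x\ra$ be the dual norm. Since $\E|\la a,g\ra|=\sqrt{2/\pi}\,|a|$, we have
\begin{equation}\label{norms}
|a|\le\sqrt{\pi/2}\,\|a\|_\cF,\qquad\|x\|_*\le\sqrt{\pi/2}\,|x|.
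\end{equation}

\begin{lem}\label{noise}
Let $\chi=(\chi_1,\dots,\chi_N)$ be a random vector in $\cE$ with $|\chi_j|\le1$ for all $j$, adapted to some filtration. Let $\bar\chi_j$ be the conditional expectation of $\chi_j$ given the past. Then
\[
\E\|\chi-\bar\chi\|_*\le3,\qquad\E\|\chi-\bar\chi\|_*^2\le17.
\]
\end{lem}
\begin{pf}
Let $\chi_0$ be a random vector in the unit ball of the $j$-th summand of $\cE$, and $\chi_0'$ an independent copy. Let $\epsilon$ be a random sign and $\gamma$ a standard normal variable, all independent. For convex $\phi$, Jensen's inequality gives
\[
\E\phi(\chi_0-\E\chi_0)\le\E\phi(\epsilon(\chi_0-\chi_0'))\le\E\phi\big(\sqrt{\pi/2}\,\gamma(\chi_0-\chi_0')\big)\le\E\phi(\sqrt{2\pi}\,g_j).
\]
The last step holds because, given $\chi_0$ and $\chi_0'$, the third argument is a Gaussian vector with covariance at most $2\pi$. Apply this conditionally on the past, for $j=N,N-1,\dots,1$. We get $\E\phi(\chi-\bar\chi)\le\E\phi(\sqrt{2\pi}\,g)$ for every convex $\phi$ on $\cE$. Finally $\E\|g\|_*=1$, and $\E\|g\|_*^2\le1+\pi/2$ by (\ref{norms}) and the Gaussian Poincar\'e inequality.
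\end{pf}

The free energy is
\[
p(a):=\log\tau(e^{H(a)})=\sum_j\log\tau(e^{a_j}).
\]
Each summand lies in $[0,|a_j|]$. The Hessian of $p$ lies between $0$ and $1$, since the second derivative of $\log\tau(e^{b+tb'})$ in $t$ is at most $\|b'\|^2$. Hence $\nabla p$ is $1$-Lipschitz for $|\cdot|$, and $\nabla p(0)=0$. In the product state $\omega_a:=\tau(e^{H(a)-p(a)}\,\cdot\,)$ the outcomes $y_j$ are independent, and $\E\xi=\nabla p(a)$.

\begin{defn}
For $r\ge0$ and $x\in\cE$, the entropy at resolution $r$ is
\[
\mu_r(x):=\inf_{a\in\cE}\big\{p(a)-\la a,x\ra+r\|a\|_\cF\big\}\in[-\infty,0].
\]
\end{defn}

\begin{lem}\label{mu}
\begin{description}
\item[(i)] $\mu_r(sx)\ge\mu_r(x)$ for $0\le s\le1$.
\item[(ii)] If $\mu_r(x)>-\infty$ and $r'>r$, then the infimum defining $\mu_{r'}(x)$ is attained at some $a$, and
\[
\|x-\nabla p(a)\|_*\le r',\qquad
\mu_{r'}(x)=p(a)-\la a,\nabla p(a)\ra\ge\mu_r(x)+(r'-r)\|a\|_\cF.
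\]
\item[(iii)] There is an absolute constant $C_1$ such that, for each integer $n\ge1$, the set $\nabla p((n+1)\cF)$ is covered by $e^{C_1n}$ balls of radius $1$ for $\|\cdot\|_*$.
\end{description}
\end{lem}
\begin{pf}
(i) As $p\ge0$, we have $p(a)-\la a,sx\ra+r\|a\|_\cF\ge s\,(p(a)-\la a,x\ra+r\|a\|_\cF)$, and $\mu_r(x)\le0$.

(ii) The function to be minimized is at least $\mu_r(x)+(r'-r)\|a\|_\cF$, so it has a minimizer $a$. There $x-\nabla p(a)=r'z$ with $z$ a subgradient of the norm at $a$, that is, $\|z\|_*\le1$ and $\la a,z\ra=\|a\|_\cF$. The assertions follow.

(iii) By Theorem \ref{sud}, $(n+1)\cF$ is covered by $e^{Cn}$ Euclidean balls of radius $\sqrt n$. So is its image under $\nabla p$. By the same theorem, each of these balls is covered by $e^{Cn}$ balls of radius $1$ for $\|\cdot\|_*$.
\end{pf}

Let $\nu_R(x)$ be the number of eigenvalues of $M(\{y:\|\xi(y)-x\|_*\le R\})$ that are at least $1/2$, counted with multiplicity. The entropy bounds this number from below.

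\begin{lem}\label{low}
$\nu_{r+16}(x)\ge\frac12d^Ne^{\mu_r(x)}$.
\end{lem}
\begin{pf}
We may assume $\mu_r(x)>-\infty$. Take $a$ from Lemma \ref{mu} (ii) with $r'=r+4$. Let $B=\{\|\xi-x\|_*\le r+16\}$, and let $W$ be the spectral projection of $M(B)$ for $[1/2,1]$. By Lemma \ref{noise}, $\omega_a(M(B))\ge1-17/12^2\ge7/8$. Since $W\ge2M(B)-1$, we get $\omega_a(W)\ge3/4$.

In the state $\omega_a$, the operator $G=H(a)-p(a)$ has mean $-\mu_{r+4}(x)\le-\mu_r(x)-4\|a\|_\cF$ and variance at most $|a|^2\le2\|a\|_\cF^2$. So its spectral projection for $(-\mu_r(x),\infty)$ has weight at most $1/8$. Therefore
\[
3/4\le\tau(e^GW)\le e^{-\mu_r(x)}\tau(W)+1/8.
\]
\end{pf}

The upper bound needs a preliminary estimate. For a set $A$ of sites, let $\xi_A$ be $\xi$ with the components outside $A$ replaced by $0$, and let $p_A(a):=\sum_{j\in A}\log\tau(e^{a_j})$. For $n\ge1$ put
\[
u_{A,n}(x):=\max_{\|a\|_\cF\le n}\{\la a,x\ra-p_A(a)\},\qquad U_{A,n}:=M(u_{A,n}\circ\xi_A).
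\]
The function $u_{A,n}$ is $n$-Lipschitz for $\|\cdot\|_*$. We regard $U_{A,n}$ as an operator on the spins in $A$.

\begin{lem}\label{chain}
$\tau(e^{U_{A,n}})\le e^{3n}$.
\end{lem}
\begin{pf}
Let $\rho$ be a density matrix on the spins in $A$, and measure them one after another. Let $\rho_j$ be the state of the spin $j$ conditioned on the earlier outcomes. The von Neumann entropy $S(\rho)$ is the sum over $j$ of the entropy of the spin $j$ conditioned on the earlier spins. By strong subadditivity \cite{LR}, measuring the earlier spins can only increase this conditional entropy. Hence $S(\rho)\le\E\sum_{j\in A}S(\rho_j)$.

Apply Lemma \ref{noise} to $\chi=\xi_A$. Here $\la a,\bar\chi\ra=\sum_{j\in A}\Tr\rho_ja_j$. By the Gibbs variational principle, for every outcome and every $a$,
\[
\sum_{j\in A}(\log d-S(\rho_j))\ge\la a,\bar\chi\ra-p_A(a).
\]
Maximizing over $\|a\|_\cF\le n$ and taking expectations, we obtain
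\[
|A|\log d-S(\rho)\ge\E u_{A,n}(\bar\chi)\ge\E u_{A,n}(\xi_A)-3n=\Tr\rho\,U_{A,n}-3n.
\]
Now take $\rho$ proportional to $e^{U_{A,n}}$.
\end{pf}

\begin{lem}\label{upper}
For $l\in{\mathbb R}$ let $\Omega_l:=\{y:\mu_{64}(\xi(y))<l\}$. Then $M(\Omega_l)$ has at most $2d^Ne^{l+64}$ eigenvalues greater than $9/10$.
\end{lem}
\begin{pf}
Put $\lambda=l+64$. For a set $A$ of sites, let $W_A$ be the projection onto the span of the spectral subspaces $\{U_{A,n}\ge-\lambda/2+4n\}$, $n=1,2,\dots$. By Lemma \ref{chain},
\begin{equation}\label{wa}
\tau(W_A)\le\sum_{n\ge1}e^{\lambda/2-n}\le e^{\lambda/2}.
\end{equation}
Let $Q$ be the spectral projection of $M(\Omega_l)$ for $(9/10,1]$. Assume $Q\ne0$ and let $y$ be the outcome in the state $\rho=Q/\Tr Q$. Let $A$ be a uniformly random set of sites, independent of $y$. We show that $\rho$ has most of its weight in $W_A\otimes W_{A^c}$.

Consider the event
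\[
\Gamma:\quad u_{A,n}(\xi_{A^c}(y))\ge-\lambda/2+18n\ \text{ for some integer }n\ge1.
\]
Fix $y\in\Omega_l$. There is $a$ with $p(a)-\la a,\xi\ra+64\|a\|_\cF<l$. With $n=\lfloor\|a\|_\cF\rfloor+1$ this gives $\la a,\xi\ra-p(a)\ge-\lambda+64n$. Write $\epsilon_j=-1$ for $j\in A$ and $\epsilon_j=1$ otherwise. Then
\[
\la a,\xi_{A^c}\ra-p_A(a)=\frac12\big(\la a,\xi\ra-p(a)\big)+\frac12\sum_j\epsilon_j\big(\la a_j,\xi_{y_j}\ra+\log\tau(e^{a_j})\big).
\]
The last term has mean zero and variance at most $|a|^2\le2n^2$. So $\Gamma$ fails with conditional probability at most $2/14^2$. Since $y\in\Omega_l$ with probability at least $9/10$, the event $\Gamma$ has probability at least $9/10-2/196$.

The event $\Gamma$ depends only on $A$ and on the outcomes in $A^c$. Condition on these data and suppose that $\Gamma$ holds. Choose a corresponding $n$ and put $t=u_{A,n}(\xi_{A^c})$. Let $\rho'$ be the conditional state of the spins in $A$, which gives the conditional law of the outcomes in $A$. By (\ref{kad}),
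\[
\Tr\rho'(1-W_A)\le\frac{\Tr\rho'(U_{A,n}-t)^2}{(14n)^2}\le\frac{\E'\|\xi_A-\xi_{A^c}\|_*^2}{196},
\]
where $\E'$ is the conditional expectation. For fixed $y$, Lemma \ref{noise} with $\chi_j=\epsilon_j\xi_{y_j}$ bounds the average of $\|\xi_A-\xi_{A^c}\|_*^2$ over $A$ by $17$. Altogether
\[
\E\Tr\rho\,(W_A\otimes1)\ge9/10-19/196\ge4/5.
\]
The set $A^c$ has the same law as $A$, so $\E\Tr\rho\,(W_A\otimes W_{A^c})\ge3/5$. By (\ref{wa}), the left side is at most $d^Ne^\lambda/\Tr Q$.
\end{pf}

\section{Absorbing a tower of commuting systems}\label{tow}

This section is used for both Theorem \ref{main} and Theorem \ref{few}. Fix a finite-dimensional normed space $\mathcal X$, a map $\zeta:Y^N\to\mathcal X$, and a set $\cU$ of real $1$-Lipschitz functions on $\mathcal X$ that vanish at $0$. Define $\nu_R(x)$ as before, with $\zeta$ and the norm of $\mathcal X$ in place of $\xi$ and $\|\cdot\|_*$.

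A {\it system} is a family $X=(X_u)_{u\in\cU}$ of self-adjoint operators on a finite-dimensional Hilbert space. Distances between systems are measured in operator norm, uniformly in $u$. We want to approximate the system
\[
H_u:=M(u\circ\zeta).
\]
A finite list of points $x_1,\dots,x_q\in\mathcal X$ defines the {\it classical system} $T_u=\operatorname{diag}(u(x_1),\dots,u(x_q))$. We write $X\prec_\delta X'$ if there is an isometry $J$ with $\|X'_uJ-JX_u\|\le\delta$ for all $u$. In that case
\begin{equation}\label{split}
\|[JJ^*,X'_u]\|\le\delta,\qquad\|J^*X'_uJ-X_u\|\le\delta.
\end{equation}

Let $P_j$ be the projection $vv^*$ acting on the $j$-th factor of $\ell^2(Y^N)$. Then $VV^*=\prod_jP_j$. The following is an operator form of the Efron--Stein inequality.

\begin{lem}\label{es}
Let $f$ be a real function on $Y^N$, and let $f_j$ be its minimum over the $j$-th variable. If $\sum_j(f-f_j)^2\le\eta^2$ everywhere, then $\|fV-VM(f)\|\le\eta$.
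\end{lem}
\begin{pf}
We have $fV-VM(f)=(1-VV^*)fV$ and $1-VV^*\le\sum_j(1-P_j)$. Since $f_j$ commutes with $P_j$, we have $(1-P_j)f_jV=0$. Hence
\[
\|(1-VV^*)fV\psi\|^2\le\sum_j\|(f-f_j)V\psi\|^2\le\eta^2\|\psi\|^2.
\]
\end{pf}

In the rest of this section we fix $\eta>0$ such that
\begin{equation}\label{dil}
\|(u\circ\zeta)V-VH_u\|\le\eta,\qquad u\in\cU.
\end{equation}

\begin{lem}\label{polar}
If $1/10\le F^*F\le1$ and $\|X'_uF-FX_u\|\le\delta$ for all $u$, then $X\prec_{35\delta}X'$.
\end{lem}
\begin{pf}
Put $G=F^*F$. Then $\|[G,X_u]\|\le2\delta$. The formula $G^{-1/2}=\pi^{-1}\int_0^\infty(G+t)^{-1}t^{-1/2}dt$ gives $\|[G^{-1/2},X_u]\|\le10^{3/2}\delta$. So the isometry $FG^{-1/2}$ has error at most $(10^{1/2}+10^{3/2})\delta$.
\end{pf}

The next two lemmas embed $H$ in a classical system, and a classical system in $H$.

\begin{lem}\label{cells}
Suppose that we are given disjoint subsets $D$ of $Y^N$, called cells, together with points $z_D\in\mathcal X$ and projections $\Pi_D\le1_D$ on $\ell^2(Y^N)$, such that
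\begin{equation}\label{cellcond}
\|\zeta(y)-z_D\|\le\eta\quad(y\in D),\qquad\sum_DV^*\Pi_DV\ge1/10.
\end{equation}
Let $T$ be the classical system in which each $z_D$ is listed $\rank\Pi_D$ times. Then $H\prec_{70\eta}T$.
\end{lem}
\begin{pf}
Put $\Pi=\sum_D\Pi_D$ and realize $T_u$ as $\sum_Du(z_D)\Pi_D$ on the range of $\Pi$. Then $\|T_u\Pi-\Pi(u\circ\zeta)\|\le\eta$. By (\ref{dil}), Lemma \ref{polar} applies to $F=\Pi V$ with $\delta=2\eta$.
\end{pf}

\begin{lem}\label{greedy}
If $\sum_{i=1}^q1/\nu_\eta(x_i)\le1/2$, then the classical system $T$ of $x_1,\dots,x_q$ satisfies $T\prec_{70\eta}H$.
\end{lem}
\begin{pf}
Order the points so that $\nu_\eta(x_i)$ is nondecreasing. Then $\nu_\eta(x_i)\ge2i$. Let $B_i=\{\|\zeta-x_i\|\le\eta\}$. We choose successively unit vectors $\phi_i$ in the spectral subspace of $M(B_i)$ for $[1/2,1]$ such that
\[
1_{B_i}V\phi_i\perp1_{B_j}V\phi_j,\qquad M(B_i)\phi_i\perp M(B_j)\phi_j\qquad(j<i).
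\]
This is possible because there are only $2(i-1)$ linear conditions on $\phi_i$. The operator $U:{\mathbb C}^q\to\ell^2(Y^N)$ with columns $1_{B_i}V\phi_i$ is a contraction. The operator $F=V^*U$ has the orthogonal columns $M(B_i)\phi_i$, so $1/4\le F^*F\le1$.

Fix $u$. If the entry $U_{yi}$ is nonzero, then $|u(\zeta(y))-u(x_i)|\le\eta$. Hence $t\mapsto e^{it\,u\circ\zeta}Ue^{-itT_u}$ is a trigonometric sum with frequencies in $[-\eta,\eta]$ and norm at most $1$. Bernstein's inequality, applied to its matrix coefficients at $t=0$, gives $\|(u\circ\zeta)U-UT_u\|\le\eta$. With (\ref{dil}) we get $\|H_uF-FT_u\|\le2\eta$, and Lemma \ref{polar} applies.
\end{pf}

\begin{defn}\label{tower}
An $\eta$-tower over a classical system $T$ is a sequence $T=S^0,S^1,\dots,S^L=0$ of classical systems on the same space such that, for all $l\ge1$, $u\in\cU$ and all projections $P$,
\[
\|S^l_u-S^{l-1}_u\|\le\eta,\qquad\|[P,S^l_u]\|\le3\sup_{u'\in\cU}\|[P,T_{u'}]\|+\eta.
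\]
We denote by $T^\sharp$ the classical system whose list consists of the nonzero points of $S^1,\dots,S^L$, with multiplicity, together with equally many zeros.
\end{defn}

\begin{lem}\label{swindle}
If $X\prec_\delta T$, then $X\oplus T^\sharp$ is within $6\delta+3\eta$ of a commuting system.
\end{lem}
\begin{pf}
Let $P$ be the range projection of the embedding of $X$. Let $A^l$ and $B^l$ be the compressions of $S^l$ to the ranges of $P$ and $1-P$. By (\ref{split}), $X$ is within $\delta$ of a copy of $A^0$, and $S^l$ is within $3\delta+\eta$ of $A^l\oplus B^l$. Put $S=\bigoplus_{l=1}^LS^l$. Up to unitary equivalence,
\begin{align*}
X\oplus S&\approx A^0\oplus\bigoplus_{l=1}^L(A^l\oplus B^l)
=\bigoplus_{l=1}^L(A^{l-1}\oplus B^l)\oplus A^L\\
&\approx\bigoplus_{l=1}^L(A^l\oplus B^l)\oplus0\approx S\oplus0.
\end{align*}
The three errors are at most $3\delta+\eta$, $\eta$ and $3\delta+\eta$. So $X\oplus S$ is within $6\delta+3\eta$ of a commuting system $Z$ that is unitarily equivalent to $S\oplus0$.

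It remains to remove the surplus zeros of $S$. Let $q$ be the number of its nonzero points, and let $\mathcal N$ be the coordinate subspace of its zero points. After adding zeros to $S$ and $Z$, we may assume $\dim\mathcal N\ge q$. The ranges of all $Z_u$ lie in a single subspace $\mathcal M$ of dimension $q$. Choose a $q$-dimensional subspace $\mathcal N_0\subset\mathcal N$ that contains the orthogonal projection of $\mathcal M$ onto $\mathcal N$. Then $\mathcal N^\perp\oplus\mathcal N_0$ contains $\mathcal M$, so it reduces $Z$. It also reduces $X\oplus S$, whose restriction to it is $X\oplus T^\sharp$.
\end{pf}

\begin{prop}\label{absorb}
Assume (\ref{dil}) and (\ref{cellcond}). Suppose that the system $T$ of Lemma \ref{cells} has an $\eta$-tower for which
\begin{equation}\label{room}
\sum_{x\in T^\sharp}\frac1{\nu_\eta(x)}\le\frac12,
\end{equation}
the sum being over the list of $T^\sharp$. Then $\Delta(\{H_u:u\in\cU\})\le1000\eta$.
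\end{prop}
\begin{pf}
By Lemma \ref{greedy}, $T^\sharp\prec_{70\eta}H$. Let $X$ be the compression of $H$ to the orthogonal complement of the range of this embedding. By (\ref{split}), $H$ is within $140\eta$ of a copy of $X\oplus T^\sharp$, and $X\prec_{70\eta}H$. By Lemma \ref{cells}, $X\prec_{140\eta}T$. By Lemma \ref{swindle}, $X\oplus T^\sharp$ is within $843\eta$ of a commuting system.
\end{pf}

\section{Proof of Theorem \ref{main}}\label{pr}

We apply Proposition \ref{absorb} with $\mathcal X=(\cE,\|\cdot\|_*)$, $\zeta=\xi$ and
\[
\cU=\{\la a,\cdot\ra:a\in\cF\}\cup\{\|\cdot\|_*\}.
\]
The system $H$ contains every $H(a)$, $a\in\cF$. The norm is included in $\cU$ for the construction of the tower. Let $r>64$ be an absolute constant, to be fixed below, and put $\eta=2r+2$.

For $u\in\cU$ and $y\in Y^N$ there is $a\in\cF$ such that $u\ge\la a,\cdot\ra$, with equality at $\xi(y)$. So $f=u\circ\xi$ satisfies $0\le f(y)-f_j(y)\le2|a_j|$. By (\ref{norms}) and Lemma \ref{es}, (\ref{dil}) holds, even with $3$ in place of $\eta$.

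\medskip\noindent{\it The cells.}
Put $\lambda(y)=\mu_{64}(\xi(y))$. Outcomes with $\lambda(y)=-\infty$ belong to no cell. For any other $y$, let $a(y)$ be a minimizer for $\mu_r(\xi(y))$ and put $n(y)=\lfloor\|a(y)\|_\cF\rfloor$. By Lemma \ref{mu} (ii) and (\ref{norms}),
\begin{equation}\label{gain}
\|\xi(y)\|_*\le r+2n(y)+2,\qquad\mu_r(\xi(y))\ge\lambda(y)+(r-64)n(y).
\end{equation}
The outcomes with $n(y)=0$ form one cell, to which we assign the point $0$. For $n\ge1$, we divide the outcomes with $n(y)=n$ into at most $e^{C_1n}$ nonempty cells, according to a ball from Lemma \ref{mu} (iii) that contains $\nabla p(a(y))$. On such a cell $D$, the values of $\xi$ form a set of diameter at most $2r+2$. We choose $y_D\in D$ at which $\lambda$ is largest, and put $z_D=\xi(y_D)$. The first condition in (\ref{cellcond}) holds.

\medskip\noindent{\it The projections.}
For an integer $l\le1$, let $Q_l$ be the projection onto the span of all eigenvectors with eigenvalue greater than $9/10$ of the operators $M(\Omega_{l'})$, where $l'\le l$ is an integer. By Lemma \ref{upper},
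\[
\rank Q_l\le4d^Ne^{l+64},\qquad\|1_{\Omega_l}V(1-Q_l)\|^2\le9/10.
\]
Both $Q_l$ and $\Omega_l$ increase with $l$. For sufficiently negative $l$ we have $Q_l=0$ and $\Omega_l=\{\lambda=-\infty\}$. By Arveson's distance formula (Theorem \ref{arv}), there is $V':\cH\to\ell^2(Y^N)$ with
\[
\|V-V'\|^2\le9/10,\qquad1_{\Omega_l}V'(1-Q_l)=0\quad\text{for all }l.
\]
In particular $1_{\{\lambda=-\infty\}}V'=0$. Let $\Pi_D$ be the range projection of $1_DV'$, and $\Pi=\sum_D\Pi_D$. Then $\Pi V'=V'$, so $\|(1-\Pi)V\|^2\le9/10$. This is the second condition in (\ref{cellcond}).

A cell $D$ with $n\ge1$ is contained in $\Omega_l$ for $l=\lfloor\lambda(y_D)\rfloor+1$. Hence, by (\ref{gain}),
\[
\rank\Pi_D\le4e^{65}d^Ne^{\lambda(y_D)}\le4e^{65}d^Ne^{\mu_r(z_D)-(r-64)n}.
\]
Summing over these cells, we get
\begin{equation}\label{budget}
\sum_D\rank\Pi_D\,\|z_D\|_*^2\,e^{-\mu_r(z_D)}
\le4e^{65}d^N\sum_{n\ge1}(r+2n+2)^2e^{(C_1+64-r)n}\le\frac{d^N}8,
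\end{equation}
once $r$ is a sufficiently large absolute constant. We fix such an $r$.

\medskip\noindent{\it The tower.}
Define $S^l$ by replacing each point $z$ of $T$ with
\[
\frac{\|z\|_*}{\|z\|_*+l}\,z\quad\text{if }\|z\|_*^2>l,\qquad\text{and with }0\text{ otherwise.}
\]
Then $S^0=T$, and $S^L=0$ for large $L$. Let $R$ be the member of $T$ that corresponds to $u=\|\cdot\|_*$. Then $|T_u|\le R$ for all $u$. Put $\tilde S^0=T$ and, for $l\ge1$,
\[
\tilde S^l_u=T_uR(R+l)^{-1}=T_u-l\,T_u(R+l)^{-1}.
\]
Since each $u\in\cU$ is positively homogeneous, a computation with diagonal entries gives $\|S^l_u-\tilde S^l_u\|\le1$ and $\|\tilde S^l_u-\tilde S^{l-1}_u\|\le1$. Let $P$ be a projection with $\|[P,T_u]\|\le\delta$ for all $u$. The identity
\[
[P,T_u(R+l)^{-1}]=[P,T_u](R+l)^{-1}-T_u(R+l)^{-1}[P,R](R+l)^{-1}
\]
shows that $\|[P,\tilde S^l_u]\|\le3\delta$. So $(S^l)$ is an $\eta$-tower.

Each copy of a nonzero point $z_D$ in $T$ contributes at most $2\|z_D\|_*^2$ points to $T^\sharp$, counting the added zeros. They all lie on the segment from $0$ to $z_D$. For any such point $x$, Lemma \ref{low} and Lemma \ref{mu} (i) give
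\[
\nu_\eta(x)\ge\nu_{r+16}(x)\ge\tfrac12d^Ne^{\mu_r(z_D)}.
\]
So (\ref{room}) follows from (\ref{budget}), and Proposition \ref{absorb} gives $\Delta\le1000\eta$.

Undoing the normalizations, we obtain $\Delta\le1000\eta\,(d+1)\,w(\cF)$ for the original inner product. For the second assertion, subtract scalars so that the $a_{ij}$ are traceless. This gives $m$ vectors of length at most $\sqrt{dN}$ for the original inner product. Their width is at most $\sqrt{2dN\log2m}$. \hfill$\square$

\appendix
\section{Standard results}\label{std}

We use three scalar inequalities. The Gaussian Poincar\'e inequality says that a $t$-Lipschitz function of a standard Gaussian vector has variance at most $t^2$. McDiarmid's inequality says that a function of $N$ independent variables, which changes by at most $1/N$ when one variable changes, deviates from its mean by more than $t$ with probability at most $2e^{-2t^2N}$. For these two see \cite{BLM}. Bernstein's inequality says that a finite sum $f(t)=\sum_sc_se^{i\omega_st}$ with $\omega_s\in[-\eta,\eta]$ satisfies $\sup|f'|\le\eta\sup|f|$ on $\mathbb R$.

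\begin{thm}[Sudakov's inequality and its dual; {\cite[Section 3.3]{LT}}]\label{sud}
Let $\cF$ be a symmetric convex body of width $1$ in a Euclidean space, and let $t>0$. Then $\cF$ is covered by $e^{C/t^2}$ Euclidean balls of radius $t$, and the Euclidean unit ball is covered by $e^{C/t^2}$ balls of radius $t$ for $\|\cdot\|_*$. Here $C$ is an absolute constant.
\end{thm}

\begin{thm}[Arveson \cite{Arv}]\label{arv}
Let $V:\cH\to\mathcal K$ be a map between finite-dimensional Hilbert spaces. Let $(Q_l)$ and $(E_l)$ be finite increasing sequences of projections on $\cH$ and $\mathcal K$. Then there is $V':\cH\to\mathcal K$ with $E_lV'(1-Q_l)=0$ for all $l$ and
\[
\|V-V'\|\le\max_l\|E_lV(1-Q_l)\|.
\]
\end{thm}
This is the distance formula for the nest $(1-Q_l)\oplus(1-E_l)$ on $\cH\oplus\mathcal K$, applied to the operator whose only nonzero block is $V$.

\begin{thm}[Elton \cite{Elt}; Gaussian form in {\cite[Section 4]{MV}}]\label{elton}
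For each $\delta>0$ there are $s,t>0$ with the following property. If $\cG\subset[-1,1]^N$ and $w(\cG)\ge\delta N$, then there is a set $I$ of at least $sN$ coordinates such that the restriction to $I$ of the closed symmetric convex hull of $\cG$ contains $[-t,t]^I$.
\end{thm}

\section{Proof of Theorem \ref{sharp}}\label{lower}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We first record the lower bound mentioned in the introduction. Let $K_i=\sum_j\sigma_i^{(j)}$, and let $\psi$ be the vector with all spins up. Then $\|K_1\psi\|=\|K_2\psi\|=\sqrt N$ and $|\operatorname{Im}\la K_1\psi,K_2\psi\ra|=N$. For commuting self-adjoint operators this imaginary part vanishes. So $\Delta=\Delta(\{K_1,K_2\})$ satisfies $N\le2\Delta\sqrt N+\Delta^2$, that is, $\Delta\ge(\sqrt2-1)\sqrt N$.

\medskip\noindent{\it Proof of (i).}
Choose independent vectors $f^i_j$, uniformly distributed on $\{\pm e_1,\pm e_2,\pm e_3\}\subset{\mathbb R}^3$, and put $H_i=\sum_j(f^i_j\cdot\sigma)^{(j)}$. Let $t$ be the least integer with $t\ge\sqrt{(N/2)\log m}$ and $t\equiv N\pmod2$. For large $N$ we have $t\le N$, and $t^2/N=(1/2+o(1))\log m$.

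Let $\mathbb B$ be the unit ball of ${\mathbb R}^3$. For $x\in\mathbb B^N$ write $f^i\cdot x=\sum_jf^i_j\cdot x_j$. We have
\[
\E e^{\beta f^i_j\cdot x_j}\le\tfrac23+\tfrac13\cosh\beta\le e^{\beta^2/6}.
\]
So for fixed $x$ the event $f^i\cdot x\ge0.9t$ has probability at most $e^{-\frac32(0.9t)^2/N}\le m^{-0.6}$. By the Chernoff bound, it occurs for more than $6m^{0.4}$ indices $i$ with probability at most $2^{-6m^{0.4}}$. The ball $\mathbb B$ has a $1/N$-net with at most $(3N)^3$ points, and $m^{0.4}\ge N^{1.2}$. By a union bound we can therefore fix the $f^i_j$ so that
\begin{equation}\label{rare}
\#\{i:f^i\cdot x\ge0.9t+1\}\le6m^{0.4}\qquad\text{for all }x\in\mathbb B^N.
\end{equation}

Suppose that $Z_1,\dots,Z_m$ are commuting self-adjoint operators with $\|H_i-Z_i\|\le t/30$, and fix a joint orthonormal eigenbasis. The eigenvalue $t$ of $H_i$ has multiplicity
\[
\binom N{(N+t)/2}\ge\frac{2^N}{\sqrt{2N}}\,2^{-t^2/N}\ge\frac{2^N}{\sqrt{2N}}\,m^{-0.35}.
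\]
By Weyl's inequality, at least this many basis vectors $\psi$ have $Z_i$-eigenvalue at least $t-t/30$. They satisfy $\la\psi,H_i\psi\ra\ge t-t/15\ge0.9t+1$. But $\la\psi,H_i\psi\ra=f^i\cdot x$, where $x\in\mathbb B^N$ is the sequence of Bloch vectors of $\psi$. Counting the pairs $(i,\psi)$ with (\ref{rare}) gives $m^{0.65}\le6\sqrt{2N}\,m^{0.4}$. This is false for $m\ge N^3$ and large $N$. Hence $\Delta\ge t/30$. \hfill$\square$

\medskip\noindent{\it Proof of (ii).}
Expand the traceless part of $b$ in an orthonormal basis. This shows that $\cS(\cG)$ is, up to scalar summands, a family $\{H(a):a\in\cF\}$ with $w(\cF)\le d^{5/2}w(\cG)$. So the condition is sufficient by Theorem \ref{main}.

Conversely, suppose that $w(\cG)\ge\delta N$ and $\Delta(\cS(\cG))<\varepsilon N$. We bound $\varepsilon$ from below in terms of $\delta$ and $d$. Take $s$, $t$ and $I$ from Theorem \ref{elton}, and fix a joint orthonormal eigenbasis of the approximants. Let $\sigma_1,\sigma_2$ act on a two-dimensional subspace of ${\mathbb C}^d$, and as zero on its complement. For a basis vector $\psi$ put $v_j(\psi)=\la\psi,(\sigma_1+i\sigma_2)^{(j)}\psi\ra$. Then $|v_j(\psi)|\le1$.

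Let $(\omega_j)_{j\in I}$ be complex numbers of modulus one. There are $f,f'$ in the closed symmetric convex hull of $\cG$ such that $h=f+if'$ equals $t\omega$ on $I$. The observable $K=\sum_j(f_j\sigma_1+f'_j\sigma_2)^{(j)}$ is within $2\varepsilon N$ of a diagonal self-adjoint operator, and its largest eigenvalue is $\sum_j|h_j|$. So some basis vector satisfies
\[
\sum_j\big(|h_j|-\operatorname{Re}\bar h_jv_j(\psi)\big)=\sum_j|h_j|-\la\psi,K\psi\ra\le4\varepsilon N.
\]
All terms on the left are nonnegative. Hence, for every $\beta>0$,
\[
\sum_\psi\exp\Big(-\beta\sum_{j\in I}\big(1-\operatorname{Re}\bar\omega_jv_j(\psi)\big)\Big)\ge e^{-4\beta\varepsilon N/t}.
\]
Average over independent uniform $\omega_j$. With $\kappa(\beta)=\frac1{2\pi}\int_0^{2\pi}e^{-\beta(1-\cos\theta)}d\theta$ we obtain $d^N\kappa(\beta)^{sN}\ge e^{-4\beta\varepsilon N/t}$. Since $\kappa(\beta)\to0$ as $\beta\to\infty$, we can choose $\beta$ with $\kappa(\beta)^s\le1/(ed)$. Then $\varepsilon\ge t/(4\beta)$. \hfill$\square$

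\section{General interactions}\label{gen}

We prove Theorem \ref{few}. There is now no product Gibbs state to work with. We obtain the gain of entropy from depolarizing noise, and we control the cells by the following form of the blowing-up lemma.

\begin{lem}\label{blow}
Let $0<\delta<1$, and let $E,E'\subset Y^N$ be at Hamming distance at least $\delta N$. If $\phi$ is a unit eigenvector of $M(E)$ with eigenvalue at least $\theta>0$, then
\[
\la\phi,M(E')\phi\ra\le4\theta^{-2}e^{-\delta^2N/12}.
\]
\end{lem}
\begin{pf}
Put $F(z)=1_{E'}\prod_j\big(1-(1-z)(1-P_j)\big)1_E$. Then $F(0)=1_{E'}VV^*1_E$, and $\|F(z)\|\le1$ for $|z|=1$. When the product is expanded, terms acting on fewer than $\delta N$ sites contribute nothing. So for $|1-z|\le\delta/e^2$,
\[
\|F(z)\|\le\sum_{l\ge\delta N}\binom Nl|1-z|^l\le\sum_{l\ge\delta N}e^{-l}\le2e^{-\delta N}.
\]
This holds on a fraction at least $\delta/24$ of the unit circle. Since $\log\|F\|$ is subharmonic, $\|F(0)\|\le2e^{-\delta^2N/24}$. Finally $F(0)V\phi=1_{E'}VM(E)\phi$, so $\|1_{E'}V\phi\|\le\theta^{-1}\|F(0)\|$.
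\end{pf}

\noindent{\it Proof of Theorem \ref{few}.}
Expand each $\Phi(X)$ in a product basis made of $1$ and traceless self-adjoint matrices, and group the terms by their number of traceless factors. Up to a scalar, each observable becomes a sum of at most $k$ homogeneous ones. It suffices to approximate these, and we call their number $m$ again.

In the $i$-th homogeneous observable, replace each traceless factor $b^{(j)}$ by $\la b,\xi_{y_j}\ra$, and divide by $C_0N$. The result $\zeta_i(y)$ is a polynomial in $\xi_{y_1},\dots,\xi_{y_N}$, affine in each of them and homogeneous of some degree $k_i\in[1,k]$. The observable equals $C_0N\,M(\zeta_i)$. We choose $C_0=C_0(d,k)$ so that, for arguments in the unit balls, $|\zeta_i|\le1$ and $\zeta_i$ changes by at most $1/N$ when one argument changes.

Take $\mathcal X={\mathbb R}^m$ with the maximum norm, $\zeta=(\zeta_i)$, and let $\cU$ consist of the coordinate functions. Let $L\ge2$ be an integer and put
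\[
\varepsilon_0=1/L,\qquad\eta=2k\varepsilon_0,\qquad\delta=\varepsilon_0^2/10,\qquad\gamma=\delta^2/60.
\]
We verify the hypotheses of Proposition \ref{absorb} when $\log2m\le cN$, where $c=c(d,k,L)$ is small. Since $L$ is arbitrary, this proves the theorem. Note that a small $c$ forces $N$ to be large. In particular (\ref{dil}) holds, as Lemma \ref{es} gives the bound $N^{-1/2}$. For $0\le s\le1$ define $\Theta_s:\mathcal X\to\mathcal X$ by $(\Theta_sx)_i=s^{k_i}x_i$.

\medskip\noindent{\it The cells and the tower.}
Choose $\kappa\in(0,1/4)$ so small that there are at most $e^{\gamma N}$ pairs $(A,y|_A)$ with $|A|\le2\kappa N$. Fix $y$, and let $A$ contain each site independently with probability $\kappa$. Replace $\xi_{y_j}$ by $0$ for $j\notin A$. The resulting value of $\zeta$ has mean $\Theta_\kappa\zeta(y)$. By McDiarmid's inequality, it is within $\kappa^k\delta$ of its mean except with probability $2me^{-2\kappa^{2k}\delta^2N}<1/2$. So some $A=A(y)$ has this property and also $|A|\le2\kappa N$.

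Group the outcomes by the pair $(A(y),y|_{A(y)})$. This partitions $Y^N$ into at most $e^{\gamma N}$ cells $D$, and each $\zeta(D)$ has diameter at most $2\delta$. Choose a point of $\zeta(D)$. Let $z_D$ be that point if its norm exceeds $\varepsilon_0$, and let $z_D=0$ otherwise. Put $\theta=e^{-\gamma N}/2$. Let $Q_D$ be the spectral projection of $M(D)$ for $[\theta,1]$, and $\Pi_D$ the range projection of $1_DVQ_D$. Then
\[
\rank\Pi_D=\Tr Q_D,\qquad V^*\Pi_DV=M(D)Q_D\ge M(D)-\theta.
\]
So (\ref{cellcond}) holds. Define $S^l$, $0\le l\le L$, by applying $\Theta_{1-l/L}$ to the points of $T$. Each operator in $S^l$ is the corresponding operator in $T$ multiplied by $(1-l/L)^{k_i}$. So $(S^l)$ is an $\eta$-tower.

\medskip\noindent{\it The gain of entropy.}
We claim that
\begin{equation}\label{claim}
\Tr Q_D\le68\,e^{-4\gamma N}\,\nu_{4\delta}(\Theta_sz_D)\qquad\text{if }z_D\ne0\text{ and }0\le s\le1-\varepsilon_0.
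\end{equation}
Given this, (\ref{room}) follows. Indeed, each copy of a nonzero $z_D$ contributes at most $2L$ points of the form $\Theta_sz_D$ to $T^\sharp$, so the sum in (\ref{room}) is at most $136Le^{-3\gamma N}\le1/2$.

To prove (\ref{claim}), let $\Lambda$ be the $N$-th tensor power of the map $b\mapsto sb+(1-s)\tau(b)1$. It is positive, and symmetric with respect to the trace. An outcome $y'$ for the state $\Lambda(\rho)$ is obtained from an outcome $y$ for $\rho$ as follows. Independently for each $j$, keep $y_j$ with probability $s$, and otherwise draw it afresh from the distribution $(\tau(M_{y}))_{y\in Y}$. A fresh $\xi_{y_j}$ has mean zero. So, given $y$, the mean of $\zeta(y')$ is $\Theta_s\zeta(y)$. By McDiarmid's inequality,
\begin{equation}\label{drift}
\|\zeta(y')-\Theta_s\zeta(y)\|\le\delta
\end{equation}
except with probability $2me^{-2\delta^2N}\le e^{-5\gamma N}$.

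Let $B=\{\|\zeta-\Theta_sz_D\|\le4\delta\}$, and let $W$ be the spectral projection of $M(B)$ for $[1/2,1]$. We may assume $Q_D\ne0$. Outcomes whose images under $\zeta$ are at distance at least $\delta$ differ in at least $\delta N$ sites. So in the state $Q_D/\Tr Q_D$, Lemma \ref{blow} gives $\|\zeta(y)-z_D\|\le3\delta$ except with probability $16e^{-3\gamma N}$. By (\ref{drift}), $y'\in B$ with probability at least $3/4$. As $W\ge2M(B)-1$,
\begin{equation}\label{one}
\Tr\Lambda(Q_D)W\ge\tfrac12\Tr Q_D.
\end{equation}
In the state $W/\Tr W$, Lemma \ref{blow} gives $\|\zeta(y)-\Theta_sz_D\|\le5\delta$ except with probability $16e^{-5\gamma N}$. If this and (\ref{drift}) both hold, then
\[
\|\zeta(y')\|\le(1-\varepsilon_0)\|z_D\|+6\delta<\|z_D\|-2\delta,
\]
because $\varepsilon_0\|z_D\|>10\delta$. In that case $y'\notin D$. Therefore
\begin{equation}\label{two}
\Tr\Lambda(Q_D)W=\Tr Q_D\Lambda(W)\le\theta^{-1}\Tr M(D)\Lambda(W)\le34\,e^{-4\gamma N}\Tr W.
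\end{equation}
Since $\Tr W=\nu_{4\delta}(\Theta_sz_D)$, inequalities (\ref{one}) and (\ref{two}) give (\ref{claim}). \hfill$\square$

\end{document}
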